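\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfT}{\mathsf T}
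\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\ALE}{\mathrm{ALE}_\beta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of dynamical edge universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Xu and Xu recently proved convergence to the Airy$_\beta$ line ensemble, for all $\beta>0$ and general initial data, at a regular edge of three particle systems: Dyson Brownian motion with an analytic potential, weighted $\beta$-corners processes, and a class of discrete-time Markov chains. We give a short proof of their theorem, under slightly weaker hypotheses.

The proof needs no local law for the particle system. One linear loop equation, for a single ratio of characteristic polynomials, gives all the one-step estimates. The Stieltjes transform and its first two derivatives, followed along a real characteristic, bound the top particle and give tightness. The complex estimates required by the characterization of Huang and Zhang are then proved for the limiting equation, where the model no longer appears.
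\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and the Airy$_\beta$ line ensemble}

The Airy$_\beta$ line ensemble $\ALE$ is the stationary family of ordered curves seen at the edge of Gaussian Dyson Brownian motion. For $\beta=2$ it is the Airy line ensemble of \cite{PS,CH}, and for other $\beta$ it was constructed in \cite{Lan,GXZ,HZ}. Huang and Zhang \cite{HZ} characterized it as the set of poles of a random meromorphic function that solves a stochastic Burgers equation and is close to $\sqrt w$ at infinity.

Huang, Xu and Xu \cite{HXX} used this characterization to prove universality out of equilibrium. Most of their work goes into sharp estimates for the finite system at complex points near the edge. Our purpose is to show that estimates near a real point to the right of the particles are enough, and that these are much easier to obtain.

\subsection{The models}

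We treat the three families of \cite{HXX}, which come from the work of Gorin and Huang \cite{GH} on dynamical loop equations. The discrete-time Markov chains (DMC) include nonintersecting Bernoulli walks and ascending Jack and Macdonald processes. The weighted $\beta$-corners processes include the Gaussian corners process. The third family is Dyson Brownian motion (DBM) with a potential. We call the first two the \emph{discrete models}. Definitions are in Section~\ref{s:models}.

\subsection{Main results}

Let $x_1(s)\ge x_2(s)\ge\cdots$ be the particles, and let $E_s$ be the right edge of their limiting density. Informally, we prove the following.

\begin{theorem*}
Suppose that the limiting density vanishes like a square root at $E_s$ for $s$ near $T$. Then, for explicit $\xi\asymp n^{-2/3}$ and $\zeta\asymp n^{-1/3}$, the curves $t\mapsto(x_i(T+\zeta t)-E_{T+\zeta t})/\xi$, $1\le i\le k$, converge in law to the top $k$ curves of $\ALE$, uniformly on compact time intervals.
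\end{theorem*}

The precise statement is Theorem~\ref{t:main}. It contains \cite[Theorem~5.1]{HXX}; see Remark~\ref{r:compare}. Apart from standard facts of analysis and probability, we use only the well-posedness of DBM and the characterization of \cite{HZ}, both of which are also inputs in \cite{HXX}.

\subsection{Proof outline and main novelties}

\emph{Step 1: One ratio.} Let $R(z)$ be the ratio of the characteristic polynomials before and after a discrete step. The function $F(z,v)=\E[R(z)/R(v)]$ solves a linear equation, which has the same form in both discrete models. Its derivative on the diagonal gives the drift. The quantity $1-|F(z,\bar z)|^2$ bounds the variance. The inequality $\sinh X-X\ge X^3/6$ bounds the third moment. So we need no multiple insertions, no cumulants and no bootstrap in the spectral scale.

\emph{Step 2: A real barrier.} Let a real point to the right of the particles move with the empirical velocity. The point and the value of the Stieltjes transform $m^n$ there solve a smooth ODE with small noise, and so do their derivatives in the starting point. Hence Gr\"onwall's lemma applies without singular coefficients. A bound on $\partial^2m^n$ keeps every particle away from the point, and this in turn keeps the noise small. One such characteristic gives the $n^{-2/3}$ bound on the top particle over a whole time window. By positivity it also bounds the rescaled transform everywhere else.

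\emph{Step 3: The limit.} We identify the limiting equation at real points and extend it by analytic continuation. We then show that the equation itself upgrades asymptotics on the real axis to the complex asymptotics required in \cite{HZ}.

\subsection{Comparison with previous results}

\paragraph{The original proof.} The theorem is due to \cite{HXX}, as is the plan of combining loop equations, characteristics and \cite{HZ}. The loop equations, their Wiener--Hopf factorization and the insertion of $1/R(v)$ come from \cite{GH}. Counting real zeros (Lemma~\ref{l:factor}) is an argument of \cite{GH,HXX}, and iterating a linear equation (Lemma~\ref{l:solve}) is the method used for corners in \cite[Section~3.3]{HXX}. Lemmas~\ref{l:ext}, \ref{l:rect} and~\ref{l:macro} adapt the macroscopic part of \cite[Section~4]{HXX}. We reprove everything that we need from these papers.

We dispense with the higher-order one-step expansions, the mesh of edge characteristics, the bulk local law and the lower bounds on the particles. In exchange, we do not recover the stretched-exponential estimates \cite[Theorems~4.3 and~4.4]{HXX}. Nor do we treat the continuous-time jump chains, for which \cite{HXX} announces the result without proof.

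\paragraph{Related ideas.} Real Stieltjes transforms serve as barriers in \cite{BSS,SV,CT}. Random characteristics were used by von Soosten and Warzel \cite{vSW}, and deterministic ones for DBM in \cite{HL,AdH,AgH}. Huang and Xu \cite{HX} exclude outliers through higher derivatives at complex points. Single ratios are known to play a basic role in ensembles with one Vandermonde factor \cite{ASW}. In the static setting, Bourgade and Huang \cite{BH} deduce concentration from the limiting loop equations, which is the spirit of Step~3.

\paragraph{Organization of the paper.} Section~\ref{s:prelim} sets up the models. Sections~\ref{s:loop}, \ref{s:evol} and~\ref{s:conv} carry out the three steps.

\section{Preliminaries and general framework}\label{s:prelim}

Put $\theta=\beta/2$ and $h=\theta/n$. Constants $c,C>0$ do not depend on $n$. We write $\psi[z,v]=(\psi(z)-\psi(v))/(z-v)$ and $\psi[z,z,v]=\partial_z\psi[z,v]$.

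\subsection{The Airy$_\beta$ line ensemble}

A Nevanlinna function is a holomorphic map $\bH\to\bH\cup\bR$, extended to the lower half-plane by reflection. It is \emph{particle-generated} if its representing measure is a locally finite sum of unit masses.

\begin{theorem}[{\cite[Theorem~1.15]{HZ}}]\label{t:HZ}
Let $(Y_t)_{t\in\bR}$ be a process of particle-generated Nevanlinna functions, continuous for locally uniform convergence on $\bH$. Assume the following.

\textup{(i)} There are $\mathfrak d>0$, times $t_j\to-\infty$ and a tight family $(C_j)$ such that the poles of $Y_{t_j}$ are at most $C_j$, and
\[
|Y_{t_j}(w)-\sqrt w|\le C_j(\Im\sqrt w)^{1-\mathfrak d}/\Im w\qquad\text{whenever }\Im w\ge C_j\sqrt{1+(\Re w)_+}.
\]

\textup{(ii)} For $w,w'\notin\bR$,
\begin{equation}\label{e:sde}
\rd Y_t=\Big(\frac{1-\theta}{2\theta}Y_t''+Y_tY_t'-\frac12\Big)\rd t+\rd M_t,\qquad
\rd\langle M(w),M(w')\rangle_t=\frac1\theta\,\partial_w\partial_{w'}Y_t[w,w']\,\rd t,
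\end{equation}
where the $M(w)$ are continuous martingales in a common filtration.

Then the ordered poles of $Y_t$ form a line ensemble with the law of $\ALE=(\mathcal A_i^\beta)_{i\ge1}$.
\end{theorem}

\subsection{The three particle systems}\label{s:models}

Time runs over $[0,T_0]$, with $T_0<1$ for corners. A discrete step takes time $1/n$.

\paragraph{DMC.} There are $n$ particles, with $x_1\in n^{-1}\mathbb Z$ and $x_i-x_{i+1}\in n^{-1}(\theta+\mathbb Z_{\ge0})$. They move to $x_i+e_i/n$, where $e\in\{0,1\}^n$ has probability proportional to
\[
\prod_{i<j}\big(\sfb(x_i+he_i)-\sfb(x_j+he_j)\big)\prod_i\varphi(x_i)^{e_i},\qquad\varphi=\varphi^+/\varphi^-.
\]

\paragraph{Corners.} At time $s$ there are $k+1=n(1-s)$ particles. With $P(z)=\prod_a(z-x_a)$, the next row has density proportional to
\[
\prod_{i<j}(y_i-y_j)\prod_{i=1}^k\mathbf 1_{\{x_{i+1}<y_i<x_i\}}\,\omega(y_i),\qquad\omega=|P|^{\theta-1}e^{kW}.
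\]

\paragraph{DBM.} For $V\in C^4(\bR)$ with $V''$ bounded below, we take the ordered strong solution of
\[
\rd x_i=\frac{\rd B_i}{\sqrt{\theta n}}+\frac1n\sum_{j\ne i}\frac{\rd s}{x_i-x_j}-\frac12V'(x_i)\,\rd s.
\]
It exists for all $\beta>0$, and its drift is absolutely integrable \cite{CL}, so It\^o's formula applies.

\medskip
We set $\sfb(z)=z$ for corners and DBM. In the discrete models, times are multiples of $1/n$, $\rd s$ means $1/n$, $\rd X_s$ means $X_{s+1/n}-X_s$, and time integrals are left Riemann sums. We write $\E_s$ for expectation given the past.

\subsection{Empirical measure and Stieltjes transform}

The measure $\mu_s^n$ gives mass $1/n$ to each particle. For DMC this mass is spread uniformly over $[x_i,x_i+h]$. Let $I_s^n$ be the convex hull of the support, and let $m_s^n(z)=\int(x-z)^{-1}\mu_s^n(\rd x)$.

\begin{assumption}[Analytic data]\label{a:data}
There are a compact interval $I$ and a symmetric, simply connected neighborhood $\Lambda$ of $I$ on which $V,W,\varphi^\pm,\sfb$ are holomorphic, and real on the real axis. The map $\sfb$ is injective, and $\varphi^\pm>0$ on $I$.

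In the discrete models, the following holds for every configuration reachable from an initial event of probability $1-o(1)$. We have $I_s^n\subset I$. On a contour around $I$, lying in a fixed compact subset of $\Lambda\setminus I$, the function
\[
\varphi^-(z)+\varphi^+(z)\exp\Big(\theta\int\frac{\sfb'(z)\,\mu^n_s(\rd x)}{\sfb(z)-\sfb(x)}\Big)\quad\text{(DMC)},\qquad
\big(1-s-\tfrac1n\big)W'(z)-\theta m^n_s(z)\quad\text{(corners)}
\]
has modulus at least $c$, and has winding number $0$ for DMC and $-1$ for corners.
\end{assumption}

We may take $\sfb$ increasing on $I$. Near $I$, define
\[
\phi^n_s(z)=\log\varphi(z-h)+\sum_i\log\frac{\sfb[z,x_i]}{\sfb[z-h,x_i]}\ \text{ (DMC)},\quad
\big(1-s-\tfrac1n\big)W'(z)\ \text{ (corners)},\quad \tfrac12V'(z)\ \text{ (DBM)}.
\]
Given $\phi$, define a coefficient $\cB$, a flux $\cF$, a velocity $\chi=-\partial_p\cF$, and $\gamma=\partial_p^2\cF$, as functions of $(z,p)$:
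\begin{equation}\label{e:table}
\begin{array}{l|llll}
&\cB&\cF&\chi&\gamma\\ \hline
\text{DMC}&1+e^{\phi(z)-\theta p}&\theta^{-1}\log\cB&1-1/\cB&\theta\chi(1-\chi)\\
\text{corners}&\phi(z)-\theta p&-\log\cB&-\theta/\cB&\chi^2\\
\text{DBM}&&(p+\phi(z))^2/2&-p-\phi(z)&1
\end{array}
\end{equation}
We write $\cB_s^n$, $\chi^n_s$ and so on when $\phi=\phi^n_s$. An omitted second argument means $p=m^n_s(z)$. For a limiting measure $\mu_s$ with transform $m_s$, we drop the superscript and use
\[
\phi_s(z)=\log\varphi(z)+\theta\int\partial_z\log\sfb[z,x]\,\mu_s(\rd x),\qquad(1-s)W'(z),\qquad\tfrac12V'(z),
\]
respectively. With $\mu_s^n$ in place of $\mu_s$, this equals $\phi^n_s+O(1/n)$.

\begin{lemma}\label{l:factor}
In the discrete models, after shrinking $\Lambda$, the following holds on $\Lambda$.

\textup{(a)} $\cB^n_s=G/H$, where $G$ is holomorphic with $|G|\asymp1$, and $H$ is a rational function of $\sfb(z)$ with all zeros and poles in $I^n_s$. At infinity, $H\to1$ for DMC and $H\sim z$ for corners. At a fixed distance from $I^n_s$ we have $|\cB^n_s|\asymp1$.

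\textup{(b)} $\Im\chi^n_s(z)\le C\Im z$ for $\Im z>0$.

\textup{(c)} On the real axis, $\cB^n_s\ge c$ to the right of the support, and $\chi^n_s\ge c$ at a fixed distance to its left.

Any weak limit of reachable configurations satisfies \textup{(b)} and \textup{(c)}, and has $|\cB_s|\asymp1$ at a fixed distance from $I$.
\end{lemma}

\begin{proof}
For DMC we have the exact formula
\begin{equation}\label{e:B}
\cB^n_s(z)=1+\varphi(z-h)\prod_i\frac{\sfb(z)-\sfb(x_i)}{\sfb(z-h)-\sfb(x_i)}.
\end{equation}
On the contour, $\tilde\cB=\varphi^-(z-h)\cB^n_s$ is within $O(1/n)$ of the function in Assumption~\ref{a:data}. Merge adjacent intervals $[x_i,x_i+h]$ into blocks. The poles are simple and lie at the right ends of the blocks, and $\cB^n_s$ runs from $1$ to $-\infty$ across each block. For corners put $\tilde\cB=\cB^n_s$. It has simple poles at the $x_a$ and runs from $+\infty$ to $-\infty$ across each gap.

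So each block or gap contains a zero. By the winding condition it contains exactly one, at which the derivative is negative, and there are no other zeros inside the contour. Let $H$ be the product of $\sfb(z)-\sfb(x)$ over the poles $x$, divided by the same product over the zeros. By interlacing, $|H|\asymp1$ at a fixed distance from $I^n_s$. The maximum principle for $(\tilde\cB H)^{\pm1}$ gives (a).

The poles of $\chi^n_s$ are real with positive residues. Subtracting them leaves a bounded Cauchy integral which is real on the real axis, and (b) follows. For DMC, (c) is clear from \eqref{e:table}. For corners, the partial fraction expansion of $1/H$ reads
\[
\cB^n_s(z)=\theta\int\frac{G(z)}{G(x)}\,\frac{\mu^n_s(\rd x)}{z-x},
\]
and $G$ has one sign on the real axis. This gives (c). The bounds and the last identity pass to limits by Montel's theorem.
\end{proof}

Fix an interval $J=[\ell,\rho]\subset\Lambda$ containing $I$ in its interior, a neighborhood $\Lambda_0$ of $J$, and a contour $\Gamma\subset\Lambda$ surrounding $\overline{\Lambda_0}$. If $\psi$ is holomorphic in $\Lambda$ off a subinterval of $J$, let $\Pi\psi$ be the unique function that is holomorphic off that interval, vanishes at infinity, and differs from $\psi$ by a function holomorphic in $\Lambda$. Inside $\Gamma$,
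\begin{equation}\label{e:Pi}
\Pi\psi(z)=\psi(z)-\frac1{2\pi\ri}\oint_\Gamma\frac{\psi(w)}{w-z}\,\rd w.
\end{equation}

\subsection{Deterministic limit}

The limiting equation is
\begin{equation}\label{e:pde}
\partial_sm_s=\Pi\,\partial_z[\cF_s(z,m_s(z))]=f_s(z,m_s)-\chi_s(z,m_s)\,\partial_zm_s,
\end{equation}
where
\[
f_s(z,p)=\partial_z\cF_s(z,p)-\frac1{2\pi\ri}\oint_\Gamma\frac{\partial_w[\cF_s(w,m_s(w))]}{w-z}\,\rd w.
\]
Define $f^n_s$ in the same way from $\cF^n_s$ and $m_s^n$.

Let $\mu_0$ be the deterministic limit of the initial data. We fix a weakly continuous solution $(\mu_s)$ of \eqref{e:pde} that starts from $\mu_0$ and is supported in $I$. For DBM, \eqref{e:pde} is the McKean--Vlasov equation, and it is part of the setup that $I$ contains the supports of its solution. In the discrete models, Proposition~\ref{p:step}(a) with $\nu=0$ shows that $(\mu^n_s)$ is tight and that its limits solve \eqref{e:pde}. We take any one such path. In all cases Corollary~\ref{c:conf} shows that $\mu^n_s\to\mu_s$.

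By analytic continuation, \eqref{e:pde} holds at all nonreal points of $\Lambda_0$. On $\Gamma$ it shows that $m_s$ is Lipschitz in $s$, so the coefficients $\chi_s(z,p)$ and $f_s(z,p)$ are too.

Put $E_s=\sup\supp\mu_s$. Let $\ell_0=\min I$ in the discrete models, and $\ell_0=\inf\supp\mu_0$ for DBM. Fix $T\in(0,T_0)$.

\begin{assumption}[Initial data and regular edge]\label{a:edge}
\textup{(i)} For each $\epsilon>0$, $\bP(I^n_0\subset[\ell_0-\epsilon,E_0+\epsilon])\to1$. Also $m^n_0-m_0=o_\bP(n^{-2/3})$, locally uniformly on $\Lambda\setminus[\ell_0,E_0]$.

\textup{(ii)} Uniformly for $s$ near $T$, the measure $\mu_s$ has density $\pi^{-1}\sqrt{A_sy}\,(1+O(y))$ at $E_s-y$ for small $y\ge0$, where $A_s\asymp1$.
\end{assumption}

\begin{remark}\label{r:compare}
Our assumptions follow from \cite[Assumptions~2.2, 2.4, 4.1 and Remark~4.2]{HXX}, on the common working domain used to define $\mu_s$ in \cite[Proposition~2.6]{HXX}. That paper uses the kernel $\sfb'(z)/(\sfb(x)-\sfb(z))$, and applying $\Pi$ turns its transform into ours. Its flux is $\theta\cF$, up to a term independent of $p$.

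We ask for less in four ways. The coefficient is bounded below only on a macroscopic contour. The initial error is $o(n^{-2/3})$ rather than $O(n^{-1})$. The square root is needed only at the right edge and near time $T$. Finally, no nondegeneracy of the flux is assumed.
\end{remark}

\section{Dynamical loop equations}\label{s:loop}

\subsection{Main one-step estimates}

Fix a time $s$ with $I^n_s\subset J$, and write $m=m^n_s$.

\begin{definition}
Let $n^{-1/3}\le\tau\le C_0$. A real point $r\in\Lambda_0$ with $r>\sup I^n_s$ is \emph{$\tau$-regular} if
\[
|m(r)|\le C_0,\qquad m'(r)\le C_0\tau^{-1},\qquad|m''(r)|\le C_0\tau^{-3}.
\]
\end{definition}

The top particle alone contributes at least $2n^{-1}(r-x_1)^{-3}$ to $|m''(r)|$. Hence, for some $c_0>0$ depending only on $C_0$,
\begin{equation}\label{e:gap}
r-\sup I^n_s\ge4d,\qquad d=c_0n^{-1/3}\tau.
\end{equation}
By positivity of $\mu^n_s$, the bounds on $m'$ and $m''$ extend, up to constants, to $|z-r|\le3d$. There $m$ varies by $O(n^{-1/3})$, so in the discrete models $|\cB^n_s|\asymp1$ by Lemma~\ref{l:factor}(c). Put $\bD=\{|z-r|\le d\}$.

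\begin{proposition}\label{p:step}
Let $\nu(z)$ be a bounded holomorphic function determined by the past. Then
\begin{equation}\label{e:step}
m^n_{s+\rd s}(z+\nu\,\rd s)-m(z)=\big[(\nu-\chi^n_s)m'+f^n_s+\cR_s\big](z)\,\rd s+\rd M_s(z).
\end{equation}
Here $\cR_s$ is determined by the past, $\rd M_s$ is a martingale increment, and both are holomorphic in $z$.

\textup{(a)} For $z\in\Lambda_0$ at a fixed distance from $I^n_s$, $|\cR_s|\le C/n$ and $\E_s|\rd M_s|^2\le Cn^{-2}\rd s$.

\textup{(b)} If $r$ is $\tau$-regular and $z\in\bD$, then $|\cR_s|\le C/(n\tau^3)$ and $\E_s|\rd M_s|^2\le Cn^{-5/3}\tau^{-4}\rd s$.

\textup{(c)} If moreover $\tau=n^{-1/3}$, then with $\gamma=\gamma^n_s(r)$ and for $z,v\in\bD$,
\begin{align*}
\cR_s&=\frac{1-\theta}{2\theta n}\gamma\,m''+O\big(n^{-1/3}+|\nu-\chi^n_s|\big),\\
\E_s[\rd M_s(z)\,\rd M_s(v)]&=\Big(\frac{\gamma}{\theta n^2}\partial_z\partial_vm[z,v]+O(n^{-2/3})\Big)\rd s.
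\end{align*}
In the discrete models, also $\E_s|\rd M_s|^3\le Cn^{-2}$.
\end{proposition}

For DBM, It\^o's formula gives \eqref{e:step} with
\[
\cR_s=\frac{1-\theta}{2\theta n}m'',\qquad \rd\langle M(z),M(v)\rangle=\frac{\rd s}{\theta n^2}\int\frac{\mu^n_s(\rd x)}{(x-z)^2(x-v)^2},
\]
and all the claims follow. For the rest of this section the model is discrete, $\E=\E_s$, and we drop the indices $n,s$.

\subsection{The loop equation for one ratio}

Define
\[
R(z)=\prod_i\frac{\sfb(z)-\sfb(x_i+he_i)}{\sfb(z)-\sfb(x_i)}\quad\text{(DMC)},\qquad
R(z)=\frac{\prod_a(z-x_a)}{\prod_i(z-y_i)}\quad\text{(corners)}.
\]
There is a random union of intervals $\Sigma\subset\sfb(I^n_s)$ such that
\begin{equation}\label{e:logR}
\log R(z)=\int_\Sigma\frac{\rd t}{t-\sfb(z)}+\log(z-x_{k+1}),
\end{equation}
where the last term is present only for corners. Put $F(z,v)=\E[R(z)/R(v)]$. Let $\nabla\psi(z)=\psi(z)-\psi(z-h)$ for DMC, and $\nabla=n^{-1}\partial_z$ for corners.

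\begin{lemma}\label{l:loop}
Let $K(z)=F(z,v)/(\sfb(z)-\sfb(v))$, with $v$ away from the particles. Then $(\cB-\nabla)K$ extends holomorphically across the particles.
\end{lemma}

\begin{proof}
For DMC, put $S(z)=K(z)\prod_i(\sfb(z)-\sfb(x_i))$. By \eqref{e:B}, we must show that $S(x_i)+\varphi(x_i)S(x_i+h)=0$. Fix $e_j$ for $j\ne i$, and set
\[
a=\sfb(x_i),\qquad a'=\sfb(x_i+h),\qquad Q(t)=\prod_{j\ne i}\big(t-\sfb(x_j+he_j)\big).
\]
The choices $e_i=0$ and $e_i=1$ have weights proportional to $Q(a)$ and $\varphi(x_i)Q(a')$. Only $e_i=1$ contributes to $S(x_i)$, and only $e_i=0$ to $S(x_i+h)$. Up to a common factor, the two contributions to $S(x_i)+\varphi(x_i)S(x_i+h)$ are
\[
\pm\frac{\varphi(x_i)Q(a)Q(a')(a-a')}{(a-\sfb(v))(\sfb(v)-a')},
\]
and they cancel.

For corners, put $Q(z)=\prod_i(z-y_i)$ and expand $Q(v)/((z-v)Q(z))$ in partial fractions in $z$. The residue at $y_i$, multiplied by the Vandermonde determinant, does not depend on $y_i$. Hence
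\[
K(z)=P(z)\Big(\frac1{P(v)(z-v)}+\sum_ic_i(v)\int_{x_{i+1}}^{x_i}\frac{\omega(y)\,\rd y}{z-y}\Big).
\]
The function $\cB P$ is holomorphic. So, modulo functions holomorphic across the particles,
\[
\cB K\equiv\sum_ic_i\int_{x_{i+1}}^{x_i}\frac{\cB P\omega}{z-y}\,\rd y,\qquad K'\equiv\sum_ic_i\int_{x_{i+1}}^{x_i}\frac{(P\omega)'}{z-y}\,\rd y.
\]
For the second formula we integrated by parts, using that $P\omega=\pm|P|^\theta e^{kW}$ vanishes at the endpoints. Since $(P\omega)'=n\cB P\omega$, the lemma follows.
\end{proof}

We treat (a) and (b) together. In case (a), let $\mathcal D$ be a compact subset of $\Lambda$ at a fixed distance from $I^n_s$, and put $U=d=1$. It may contain $\Gamma$, since we can work with a larger contour. In case (b), let $\mathcal D=\{|z-r|\le2d\}$ and $U=\tau^{-3}$. In both cases, on a neighborhood of $\mathcal D$ of size comparable to $d$,
\[
|H|\asymp1,\qquad |H'|^2+|H''|\le CU.
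\]
Put $\vartheta=\theta$ for DMC and $\vartheta=1/\theta$ for corners.

\begin{lemma}\label{l:solve}
Define $g$ by
\begin{equation}\label{e:g}
F(z,v)=\frac{H(z)}{H(v)}\Big(1+(\sfb(z)-\sfb(v))\,g(z,v)\Big).
\end{equation}
Then $|g(z,v)|\le CU/n$ for $z,v\in\mathcal D$. In case \textup{(c)},
\begin{equation}\label{e:gedge}
\sfb'(r)\,g(z,v)=\frac{\vartheta\gamma}n\,m[z,z,v]+O(n^{-1/3}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_\sfb$ be the projection $\Pi$ taken in the variable $\sfb(z)$. As a function of $\sfb(z)$, $g$ is holomorphic off $\sfb(I^n_s)$ and vanishes at infinity, so $\Pi_\sfb g=g$. Put $H^v(z)=(H(z)-H(v))/(\sfb(z)-\sfb(v))$. Then
\[
H(v)K=\frac H{\sfb(z)-\sfb(v)}+Hg=\frac{H(v)}{\sfb(z)-\sfb(v)}+H^v+Hg.
\]
Apply $\Pi_\sfb G^{-1}(\cB-\nabla)$, using the first expression for the $\cB$ term and the second for the $\nabla$ term. By Lemma~\ref{l:loop} and $\cB H=G$, we get
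\begin{equation}\label{e:lin}
g=\mathcal TH^v+\mathcal T(Hg),\qquad\mathcal T=\Pi_\sfb G^{-1}\nabla.
\end{equation}

Use the supremum norm on $\mathcal D\cup\Gamma$. By \eqref{e:Pi} and Cauchy's estimate, $\|\mathcal T\psi\|$ is at most $C/(nd)$ times the norm of $\psi$ on a slightly enlarged set. The bounds on $H$ give $\|\mathcal TH^v\|\le CU/n$, and \eqref{e:logR} gives the crude bound $\|g\|\le n^C$. Since $nd\ge cn^{1/3}$, a bounded number of iterations of \eqref{e:lin} yields
\[
g=\mathcal TH^v+O\big(U/(n^2d)\big).
\]
This proves the first claim.

In case (c) we have $U=n$ and $d\asymp n^{-2/3}$, so the error is $O(n^{-1/3})$. Put $\lambda=\theta$ for DMC and $\lambda=1$ for corners. Up to an error of the same size, $\sfb'(r)\mathcal TH^v$ equals $\lambda H[z,z,v]/(nG(r))$. Finally, on $\mathcal D$,
\[
H''/G(r)=\partial_p(1/\cB)(r)\,m''+O(n^{2/3}),
\]
and $\lambda\,\partial_p(1/\cB)=\vartheta\gamma$ by \eqref{e:table}.
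\end{proof}

\subsection{Proof of Proposition~\ref{p:step} for the discrete models}

Let $D=n(m^n_{s+1/n}-m^n_s)$ and $\cL=\Pi\,\partial\log R$. For DMC, $\cL$ is the derivative of $\sum_ie_i\log\frac{z-x_i-h}{z-x_i}$. Direct computation gives
\begin{equation}\label{e:D}
D=\cL\quad\text{(corners)},\qquad D(z)=-\frac n\theta\int_{z-1/n}^z\cL\quad\text{(DMC)}.
\end{equation}
The left side of \eqref{e:step} is $n^{-1}D(z+\nu/n)+m(z+\nu/n)-m(z)$. We take $\rd M=n^{-1}(D-\E D)(z+\nu/n)$.

\paragraph{Mean.} Differentiating \eqref{e:g} at $z=v$ gives
\begin{equation}\label{e:mean}
\E\,\partial\log R(z)=H'(z)/H(z)+\sfb'(z)g(z,z).
\end{equation}
By case (a) of Lemma~\ref{l:solve} on $\Gamma$, it follows that
\[
\E\cL=-\Pi\,\partial\log\cB+\sfb'(z)g(z,z)+O(1/n).
\]
Put $\mathsf a=\Pi\,\partial[\cF(z,m(z))]=f-\chi m'$, and note that $|\mathsf a'|\le CU$. Then \eqref{e:D} gives $\E D=\mathsf a+O(U/n)$, and Taylor's formula gives $\cR=O(U/n)$.

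In case (c) we have $\mathsf a'=-\chi m''+O(n^{2/3})$, and \eqref{e:gedge} gives $\sfb'g(z,z)=\vartheta\gamma m''/(2n)+O(n^{-1/3})$. By \eqref{e:D}, up to $O(n^{-1/3})$, the difference $\E D-\mathsf a$ equals $m''/(2n)$ times $\gamma/\theta$ for corners, and $m''/(2n)$ times $\chi-\gamma$ for DMC. By \eqref{e:table}, both factors equal $\chi^2+(1-\theta)\gamma/\theta$. Moving the point by $\nu/n$ adds
\[
n^{-1}\big(\nu\mathsf a'+\tfrac12\nu^2m''\big)=(\nu^2-2\nu\chi)\,m''/(2n)+O(n^{-1/3}).
\]
The total factor is $(\nu-\chi)^2+(1-\theta)\gamma/\theta$, which gives the formula for $\cR$.

\paragraph{Variance.} By \eqref{e:logR}, $\Theta=\Im\log R(z)$ ranges over an interval whose length is the angle subtended by $\sfb(I^n_s)$ at $\sfb(z)$. On $\mathcal D$ this angle is at most $\pi-c$. If $\Theta'$ is an independent copy of $\Theta$, then \eqref{e:g} gives
\[
c\Var\Theta\le2\E\sin^2(\Theta-\Theta')=1-|F(z,\bar z)|^2\le CdU/n.
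\]
We recover $\partial\log R$ from the harmonic function $\Theta$ by Schwarz's formula on a circle of radius comparable to $d$. This gives
\[
\|\partial\log R-\E\,\partial\log R\|_2^2\le CU/(nd).
\]
By case (a) on $\Gamma$, the difference $\cL-\partial\log R$ has variance $O(1/n)$. With \eqref{e:D}, this proves the variance bounds in (a) and (b).

\paragraph{Third moment and covariance.} Assume case (c). For $z,v\in\mathcal D$ put $X=\log R(z)-\log R(v)$, and let $X_*$ be its value at $z=r+2d$, $v=r-2d$. By \eqref{e:logR}, the derivative of $\log R$ in the variable $\sfb(z)$ is the integral of $(t-\sfb(z))^{-2}$ over a subset of $(-\infty,\sfb(\sup I_s^n)]$. Therefore, on $\mathcal D$,
\begin{equation}\label{e:Xstar}
0\le X_*\le C,\qquad|X|\le CX_*,\qquad|\partial\log R|\le CX_*/d.
\end{equation}
Let $X_0=\log(H(z)/H(v))=O(n^{-1/3})$, and define
\[
\alpha_+=\frac{\vartheta\gamma}n\big(m'(z)-m[z,v]\big),\qquad\alpha_-=\frac{\vartheta\gamma}n\big(m'(v)-m[z,v]\big).
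\]
Both are $O(n^{-2/3})$. We have $\E e^X=F(z,v)$ and $\E e^{-X}=F(v,z)$. So \eqref{e:g}, \eqref{e:gedge} and the integral of \eqref{e:mean} give
\[
\E e^{\pm X}=e^{\pm X_0}(1+\alpha_\pm)+O(1/n),\qquad\E X=X_0+\tfrac12(\alpha_+-\alpha_-)+O(1/n).
\]
Thus $\E(\sinh X-X)=O(1/n)$. Since $X_*\ge0$, we conclude that $\E X_*^3=O(1/n)$. By \eqref{e:Xstar}, $\E|D|^3\le Cn$, which is the third-moment bound.

It also follows that $\E\cosh X=1+\frac12\E X^2+O(1/n)$, and hence
\[
\E X^2-(\E X)^2=\alpha_++\alpha_-+O(1/n).
\]
Apply $-\frac12\partial_z\partial_v$ and use Cauchy's estimate. On a slightly smaller disc,
\[
\Cov\big(\partial\log R(z),\partial\log R(v)\big)=\frac{\vartheta\gamma}n\,\partial_z\partial_vm[z,v]+O(n^{1/3}).
\]
By the variance bounds, passing to $\cL$ and shifting the points by $O(1/n)$ costs $O(n^{1/3})$. By \eqref{e:D}, passing to $D$ turns $\vartheta$ into $1/\theta$ in both models. This completes the proof.\qed

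\section{Evolution of the Stieltjes transform}\label{s:evol}

\subsection{Characteristics and the regular edge}

The characteristics of \eqref{e:pde} solve
\begin{equation}\label{e:char}
\dot z_s=\chi_s(z_s,p_s),\qquad\dot p_s=f_s(z_s,p_s).
\end{equation}
We run them backward from $z_t=x\in(E_t,\rho]$ and $p_t=m_t(x)$, until the time $s_0$ at which either $s_0=0$ or $z_{s_0}=\rho$. The endpoint $x$ depends on a parameter $u$. Primes on $z_s$ and $p_s$ denote derivatives in $u$.

\begin{definition}
Such a characteristic is a \emph{barrier of margin} $\tau\in(0,1]$ if the following holds on $[s_0,t]$, with $\tau_s=\tau+t-s$. We have $z_s>E_s$, the identity $p_s=m_s(z_s)$ holds for all nearby parameters, and
\begin{equation}\label{e:jets}
z_s'\asymp\tau_s,\qquad|p_s|+|p_s'|+|p_s''|+|z_s''|\le C.
\end{equation}
If $s_0=0$, we also require $z_0\ge E_0+c$.
\end{definition}

We use the chain rule in the form
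\begin{equation}\label{e:chain}
\partial m_s(z_s)=p_s'/z_s',\qquad\partial^2m_s(z_s)=(p_s''z_s'-p_s'z_s'')/(z_s')^3.
\end{equation}

\begin{lemma}\label{l:ext}
Let $t\le T_0$ and $u=x\ge E_t+\epsilon$. Then the characteristic is a barrier of margin $1$, and $z_s\ge E_s+c$ on $[s_0,t]$. The constants depend on $\epsilon$ but not on $t$ or $x$.
\end{lemma}

\begin{proof}
We start with a continuation principle. Suppose that the solutions with data $(u,m_t(u))$, for $u$ in a complex disc around $x$, exist on $[t',t]$ with uniform bounds, and that $z_s'\ge c$ at $u=x$. On a smaller disc, whose radius depends only on these bounds, $u\mapsto z_s$ is conformal and preserves the real axis. So nonreal solutions stay nonreal, and \eqref{e:pde} gives $p_s=m_s(z_s)$ for them. Hence $m_s$ continues analytically, with real values, across an interval of fixed length around $z_s(x)$. That interval carries no mass.

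For a short time the flow is $C^1$-close to the identity, and the principle applies to every point of $[x,\rho]$. The image of this segment carries no mass and extends beyond $I$. So $z_s>E_s$ for $s$ slightly less than $t$.

Let $(t',t]\subset[s_0,t]$ be the maximal interval on which $z_s>E_s$ and $p_s=m_s(z_s)$ for nearby parameters. There $|\dot p|\le C(1+|p|)$, by \eqref{e:table} and Lemma~\ref{l:factor}(c). So $(z_s,p_s)$ stays in a fixed compact set near which $\chi$ and $f$ are analytic and bounded, and the derivatives in $u$ are bounded. Moreover, $\gamma\ge0$ and $\partial m_s\ge0$ give
\[
\frac{\rd}{\rd s}z_s'=\big(\partial_z\chi_s-\gamma_s\,\partial m_s\big)z_s'\le Cz_s',
\]
so $z_s'\ge c$. The principle now gives $z_s\ge E_s+c$, with $c$ independent of $t'$. By weak continuity this also holds at $t'$. If $t'>s_0$, the short-time argument at $t'$ contradicts maximality.
\end{proof}

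Write $\bar p_s=m_s(E_s)$, and let $\bar\chi_s,\bar f_s,\bar\gamma_s$ be the values of $\chi_s,f_s,\gamma_s$ at $(E_s,\bar p_s)$. For $s$ near $T$, $\bar p_s$ is bounded, so $\bar\gamma_s\asymp1$ by \eqref{e:table} and Lemma~\ref{l:factor}(c). Integrating the density in Assumption~\ref{a:edge}(ii) gives, for small $y>0$,
\begin{equation}\label{e:sqrt}
\partial_y^j\big(m_s(E_s+y)-\bar p_s\big)=\big(1+O(\sqrt y)\big)\,\partial_y^j\sqrt{A_sy},\qquad j=0,1,2.
\end{equation}

\begin{lemma}\label{l:edge}
Uniformly for $t$ near $T$ and small $u>0$, the characteristic with $x=E_t+u^2$ is a barrier of margin $u$, and $z_s-E_s\asymp\tau_s^2$ for $s$ near $t$. Near $T$, the function $A_s$ is Lipschitz, and
\begin{equation}\label{e:edgeode}
\frac{\rd}{\rd s}E_s=\bar\chi_s,\qquad\frac{\rd}{\rd s}\bar p_s=\bar f_s+\tfrac12\bar\gamma_sA_s,
\end{equation}
with Lipschitz right-hand sides.
\end{lemma}

\begin{proof}
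By Lemma~\ref{l:ext} the characteristic exists and satisfies $z_s>E_s$. As $p_t$ is bounded, it stays in a compact set as in that proof, uniformly in $u$. At time $t$, \eqref{e:sqrt} gives $z'=2u$, $z''=2$, $p'=\sqrt{A_t}+O(u)$ and $p''=O(1)$. For small $\tau_s=u+t-s$, the variational equations of \eqref{e:char} then give
\[
z_s'=2u+\bar\gamma_t\sqrt{A_t}\,(t-s)+O(\tau_s^2),\quad z_s''=2+O(\tau_s),\quad p_s'=\sqrt{A_t}+O(\tau_s),\quad p_s''=O(1).
\]
By \eqref{e:chain},
\[
\partial m_s(z_s)=\frac{\sqrt{A_t}}{z_s'}\big(1+O(\tau_s)\big),\qquad\partial^2m_s(z_s)=-\frac{2\sqrt{A_t}}{(z_s')^3}\big(1+O(\tau_s)\big).
\]
The first quantity is large, so $y=z_s-E_s$ is small. Comparing both formulas with \eqref{e:sqrt}, we find
\[
\sqrt y=\tfrac12z_s'\big(1+O(\tau_s)\big),\qquad A_s=A_t+O(\tau_s).
\]
In particular, after a small fixed backward time the characteristic is at a fixed distance from the edge. Lemma~\ref{l:ext} applies from then on, so we have a barrier.

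Now write $E_s=z_s-y$ and $\bar p_s=p_s-\sqrt{A_sy}+O(y)$, and let $u\to0$. This gives
\[
E_t-E_s=\bar\chi_t(t-s)+O((t-s)^2),\qquad\bar p_t-\bar p_s=\big(\bar f_t+\tfrac12\bar\gamma_tA_t\big)(t-s)+O((t-s)^2).
\]
The remaining claims follow.
\end{proof}

\subsection{Estimates away from the support}

The coefficients $\chi^n_s$ and $f^n_s$ depend on the whole configuration, through contour integrals. We control them outside a moving rectangle.

\begin{lemma}\label{l:rect}
There are $\epsilon>0$ and rectangles $\Omega_s=[l(s),r(s)]\times[-\eta_s,\eta_s]\subset\Lambda_0$, Lipschitz in $s$, such that $\ell\le l(s)$, $r(s)<\rho$ and $\supp\mu_s\subset[l(s)+4\epsilon,r(s)-4\epsilon]$. Backward solutions of $\dot z=\chi_s(z,m_s(z))$ started on $\partial\Omega_t$ stay outside the interior of $\Omega_s$.
\end{lemma}

\begin{proof}
Take $\max I<\rho'<\rho''<\rho$. Let $\psi\ge0$ be Lipschitz and zero on $(-\infty,\rho']$, with $\psi(\rho'')>\sup_s|\chi_s(\rho'')|$. Solve
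\[
\dot r=\chi_s(r)+\psi(r)+a
\]
backward from $r(T_0)=\rho'$. For $a\ge0$ the solution stays below $\rho''$. For $a=0$, its excursions below $\rho'$ are characteristics, so $r(s)\ge E_s+c$ by Lemma~\ref{l:ext}. By continuous dependence, such a bound persists for a small $a>0$, which we fix. Thus $\dot r\ge\chi_s(r)+a$.

For DBM, construct $l$ symmetrically. In the discrete models take $l\equiv\ell$, where $\chi_s\ge c$ by Lemma~\ref{l:factor}(c). Finally, put $\eta_s=\eta\,e^{2C(s-T_0)}$, with $C$ from Lemma~\ref{l:factor}(b). That bound is immediate for DBM. For small $\eta$, the velocity relative to each side points strictly into the rectangle.
\end{proof}

In the discrete models we choose $\epsilon$ so that also $\ell+4\epsilon\le\min I$, and $\eta$ so that $|\cB_s|\asymp1$ outside $\Omega_s$. Let $\sigma$ be the first time at which $I^n_s\not\subset[l(s)+\epsilon,r(s)-\epsilon]$. Put
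\[
\delta_s=m^n_s-m_s,\qquad\cE_s=\frac1n+\oint_{\partial\Omega_s}|\delta_s(z)|\,|\rd z|.
\]
For $s\le\sigma$, Cauchy's formula bounds $\delta_s$ and its derivatives by $C\cE_s$ at a fixed distance outside $\Omega_s$. It also gives $\phi^n_s-\phi_s=O(\cE_s)$. Hence, as functions of $(z,p)$ and together with their derivatives,
\begin{equation}\label{e:coef}
\chi^n_s-\chi_s=O(\cE_s),\qquad f^n_s-f_s=O(\cE_s),
\end{equation}
wherever $p$ is bounded and, in the discrete models, $\cB^n_s$ and $\cB_s$ stay away from zero.

By Assumption~\ref{a:edge}(i), there are $\varepsilon_n=o(n^{-2/3})$, with $\varepsilon_n\ge1/n$, and initial events $\mathcal G_n$ of probability $1-o(1)$, on which $\sigma>0$ and $|\delta_0|\le\varepsilon_n$ on $\partial\Omega_0$. From now on we condition on $\mathcal G_n$.

\begin{lemma}\label{l:macro}
For all $t\le T_0$, we have $\E[\cE_t\mathbf 1_{t\le\sigma}]\le C\varepsilon_n$.
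\end{lemma}

\begin{proof}
Let $\Phi(t)=\sup_{z\in\partial\Omega_t}\|\delta_t(z)\mathbf 1_{t\le\sigma}\|_2$. The function $\E|\delta_t(z)\mathbf 1_{t\le\sigma}|^2$ is subharmonic outside $\Omega_t$ and vanishes at infinity, so it is at most $\Phi(t)^2$ there.

Trace a point of $\partial\Omega_t$ backward along $\dot z=\chi_s(z,m_s(z))$, for a time short enough that it stays in $\Lambda_0$. Before $\sigma$ it keeps a fixed distance from both supports, so $\partial m^n_s$ is bounded along it. By Proposition~\ref{p:step}(a), \eqref{e:pde} and \eqref{e:coef},
\[
\rd\delta_s(z_s)=O\big(|\delta_s(z_s)|+\cE_s\big)\,\rd s+\rd M_s(z_s).
\]
Take $L^2$ norms. For $t-t'$ below a fixed constant, we get
\[
\Phi(t)\le\Phi(t')+C\int_{t'}^t\Phi(s)\,\rd s+C/n.
\]
Summing over finitely many intervals and applying Gr\"onwall's lemma gives $\Phi\le C\varepsilon_n$.
\end{proof}

\subsection{Upper bound at the edge}

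The next proposition is the heart of the proof. In the discrete models, $t$ lies on the grid and $s_0$ is rounded up to it.

\begin{proposition}\label{p:barrier}
Consider a barrier of margin $\tau$. Put $\kappa_s=n^{1/3}\tau_s$ and $\kappa=n^{1/3}\tau$, and assume that $\kappa$ exceeds a large constant. With probability at least $1-C\kappa^{-1/2}-o(1)$, for all $s_0\le s\le t\wedge\sigma$, the point $z_s$ is $\tau_s$-regular, and
\[
|\delta_s(z_s)|\le Cn^{-1/3}\kappa_s^{-1}\big(\kappa^{-1/4}+o(1)\big).
\]
The constants, including $C_0$, depend only on the model and on the constants of the barrier.
\end{proposition}

\begin{proof}
Let $\hat z_s(u)$ start from $z_{s_0}(u)$ and move with the empirical velocity: $\rd\hat z_s=\chi^n_s(\hat z_s)\,\rd s$. Put $\hat p_s=m^n_s(\hat z_s)$. We use only the values and first two $u$-derivatives at the given parameter. Define
\[
\mathsf Z_s=\sum_{j=0}^2n^{-j/3}\big|\partial_u^j(\hat z_s-z_s)\big|,\qquad\mathsf P_s=\sum_{j=0}^2n^{-j/3}\big|\partial_u^j(\hat p_s-p_s)\big|.
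\]
Stop at $t\wedge\sigma$, or earlier at the first failure of
\begin{equation}\label{e:boot}
\mathsf Z_s\le n^{-2/3},\qquad\mathsf P_s\le n^{-1/3}/\kappa_s.
\end{equation}
We may assume $s_0\le\sigma$. Then $\mathsf Z_{s_0}=0$, and with probability $1-o(1)$ the point $z_{s_0}$ lies to the right of the particles and $\mathsf P_{s_0}=o(n^{-2/3})$. This follows from Assumption~\ref{a:edge}(i) if $s_0=0$, and from Lemma~\ref{l:macro} otherwise. That lemma also gives $\int_0^{\sigma\wedge T_0}\cE_s\,\rd s=o(n^{-2/3})$ with probability $1-o(1)$.

\emph{Step 1. The particles stay away.} Under \eqref{e:boot}, and for large $\kappa$, \eqref{e:jets} gives
\[
\hat z'_s\asymp\tau_s,\qquad|\hat p_s|+|\hat p_s'|+|\hat z_s''|\le C,\qquad|\hat p_s''|\le C/\tau_s.
\]
By the chain rule \eqref{e:chain} for $m^n_s$, the point $\hat z_s$ is $\tau_s$-regular as long as it lies to the right of the particles. By \eqref{e:gap} its distance from them is then at least $4d$, where $d=c_0n^{-2/3}\kappa_s$. In a discrete step this distance decreases by at most $C/n$, and for DBM it is continuous. So no particle reaches $\hat z_s$, up to and including the stopping time.

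\emph{Step 2. The noise is small.} Proposition~\ref{p:step} with $\nu=\chi^n_s$ gives
\begin{equation}\label{e:random}
\rd\hat z_s=\chi^n_s(\hat z_s,\hat p_s)\,\rd s,\qquad\rd\hat p_s=f^n_s(\hat z_s,\hat p_s)\,\rd s+\cR_s(\hat z_s)\,\rd s+\rd M_s(\hat z_s).
\end{equation}
We have $\hat z_s'/d\le Cn^{1/3}$ and $|\hat z_s''|/d\le Cn^{2/3}$. By Cauchy's estimate, applying $n^{-j/3}\partial_u^j$ with $j\le2$ to the last two terms therefore preserves the bounds of Proposition~\ref{p:step}(b). In terms of $\kappa_s$, these bounds are $C\kappa_s^{-3}$ for the drift error and $Cn^{-1/3}\kappa_s^{-4}\rd s$ for the variance.

Since $\rd s=n^{-1/3}|\rd\kappa_s|$, the drift errors integrate to $O(n^{-1/3}\kappa_s^{-2})$. If $N$ is one of the three stopped martingales, then $\int n^{1/3}\kappa_s^{5/4}\,\rd N_s$ has variance at most
\[
C\int_\kappa^\infty x^{-3/2}\,\rd x\le C\kappa^{-1/2}.
\]
Apply Doob's inequality, and sum by parts using that $\kappa_s$ decreases. With probability at least $1-C\kappa^{-1/2}$, we get $|N_s|\le n^{-1/3}\kappa_s^{-5/4}$ for all $s$.

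\emph{Step 3. Gr\"onwall.} Subtract \eqref{e:char} from \eqref{e:random}, and do the same for the first two $u$-derivatives. The coefficients are smooth and satisfy \eqref{e:coef}. The derivatives $\hat z',\hat p',z',p',z'',p''$ are bounded, and second derivatives enter linearly. The discretization error is $O(1/n)$. Hence, with $\mathsf I_s=\int_{s_0}^s(\mathsf Z+\mathsf P)$,
\[
\mathsf Z_s\le C\mathsf I_s+o(n^{-2/3}),\qquad\mathsf P_s\le C\mathsf I_s+Cn^{-1/3}\kappa_s^{-5/4}+o(n^{-2/3}).
\]
Integrating and applying Gr\"onwall's lemma gives $\mathsf I_s\le Cn^{-2/3}(\kappa^{-1/4}+o(1))$. Since $\kappa_s\le Cn^{1/3}$, both bounds in \eqref{e:boot} therefore hold with the extra factor $C(\kappa^{-1/4}+o(1))$, including at the stopping time. For large $\kappa$ this factor is less than $1/2$, so the process stops only at $t\wedge\sigma$.

Finally, $|z_s-\hat z_s|\le n^{-2/3}\le d$, so $z_s$ is $\tau_s$-regular too. Also $|\delta_s(z_s)|\le\mathsf P_s+C\mathsf Z_s/\tau_s$, which gives the stated bound.
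\end{proof}

\begin{corollary}\label{c:conf}
We have $\bP(\sigma\le T_0)\to0$. Consequently $\mu^n_s\to\mu_s$ in probability.
\end{corollary}

\begin{proof}
Take finitely many closely spaced times $t_j$, and the barriers of Lemma~\ref{l:ext} ending at $(t_j,r(t_j)-3\epsilon)$. They have bounded speed, so the $j$th one is defined and stays below $r(s)-2\epsilon$ on $[t_{j-1},t_j]$. Apply Proposition~\ref{p:barrier} with $\kappa=n^{1/3}$. With probability $1-o(1)$, the particles cannot leave on the right at a time $\sigma\le T_0$. In the discrete models they cannot leave on the left, and for DBM the left side is symmetric. The last claim follows from Lemma~\ref{l:macro}.
\end{proof}

\section{Convergence to $\ALE$}\label{s:conv}

\subsection{Main result and scaling}

Define
\begin{equation}\label{e:scale}
\xi=n^{-2/3}A_T^{-1/3},\qquad\zeta=\frac{n\xi^2}{\bar\gamma_T},\qquad\widetilde x_i^{(n)}(t)=\frac{x_i(T+\zeta t)-E_{T+\zeta t}}\xi.
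\end{equation}
These are the scales of \cite{HXX}. In the discrete models, $\widetilde x_i^{(n)}$ is interpolated linearly between grid times.

\begin{theorem}\label{t:main}
Let $\beta>0$, and consider any of the three models under Assumptions~\ref{a:data} and~\ref{a:edge}. For every $\sfT>0$ and $k\ge1$,
\[
(\widetilde x_1^{(n)},\dots,\widetilde x_k^{(n)})\Longrightarrow(\mathcal A_1^\beta,\dots,\mathcal A_k^\beta)\qquad\text{in }C([-\sfT,\sfT],\bR^k).
\]
\end{theorem}

With $s=T+\zeta t$, set
\[
Y^n_t(w)=n\xi\big(m^n_s(E_s+\xi w)-\bar p_s\big).
\]
In the discrete models we keep $Y^n$ constant between grid times. This is a Nevanlinna function. Its measure has a unit mass at each rescaled particle, spread for DMC over an interval of length $O(n^{-1/3})$.

\subsection{Tightness and the limiting evolution}

\begin{proposition}\label{p:limit}
The processes $Y^n$ and the variables $\sup_{|t|\le\sfT}\widetilde x_1^{(n)}(t)_+$ are tight. Every limit $Y$ is continuous and particle-generated, and solves \eqref{e:sde} with local martingales.

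Moreover, there is $C$ such that for each $t$ and each $R\ge C$, with probability at least $1-CR^{-1/2}$,
\begin{equation}\label{e:real}
Y_t\text{ has no pole in }[R^2,\infty),\qquad|Y_t(R^2)-R|\le CR^{-5/4},\qquad Y_t'(R^2)\le C/R.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Bounds.} Take the barrier of Lemma~\ref{l:edge} that ends at rescaled time $\sfT$ with $u=\xi^{1/2}R$, so that $\kappa\asymp R$. Apply Proposition~\ref{p:barrier}, Corollary~\ref{c:conf} and \eqref{e:sqrt}. With probability at least $1-CR^{-1/2}-o(1)$, at every $t\in[-\sfT,\sfT]$ there is a real point to the right of all rescaled particles such that the point, and the values of $Y^n_t$ and $\partial Y^n_t$ there, are bounded in terms of $R$ and $\sfT$. This proves tightness of the top particle.

Let $\varsigma_L$ be the first $t\ge-\sfT$ at which one of the following happens: $T+\zeta t\ge\sigma$, the rescaled support exceeds $L$, or $|Y^n_t(L+1)|+\partial Y^n_t(L+1)>L^2$. The derivative of $Y^n_t$ is positive and decreasing to the right of the support. Hence
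\[
\lim_{L\to\infty}\limsup_{n\to\infty}\bP(\varsigma_L\le\sfT)=0.
\]
Before $\varsigma_L$, positivity of the measure bounds $Y^n_t$ on compact subsets of $\bC\setminus(-\infty,L]$. By \eqref{e:Xstar}, one further discrete step changes it by $O(1)$. Also, $E_s+\xi(L+2)$ is $n^{-1/3}$-regular, with $C_0$ depending on $L$. Let $\mathcal I$ be a small real interval around $L+2$ whose image lies in the corresponding disc $\bD$.

\emph{Evolution.} Apply Proposition~\ref{p:step}(c) at $z=E_s+\xi w$, $w\in\mathcal I$, with $\nu=\rd E_s/\rd s=\bar\chi_s+O(1/n)$. Write $m=m^n_s(z)$. Since $m-\bar p_s=O(n^{-1/3})$, Taylor's formula and \eqref{e:coef} give
\[
\nu-\chi^n_s=\bar\gamma_s(m-\bar p_s)+O(n^{-2/3}+\cE_s),\qquad f^n_s-\bar f_s,\ \gamma^n_s-\bar\gamma_s=O(n^{-1/3}+\cE_s).
\]
By \eqref{e:edgeode}, the drift of $m^n_s(E_s+\xi w)-\bar p_s$ is therefore
\[
\bar\gamma_T\Big((m-\bar p_s)m'+\frac{1-\theta}{2\theta n}m''-\frac{A_T}2\Big)+O\big(n^{-1/3}+n^{1/3}\cE_s\big).
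\]
By \eqref{e:scale}, $n\xi\zeta\bar\gamma_T=n^2\xi^3=1/A_T$. So after rescaling this is the drift in \eqref{e:sde}, evaluated at $Y^n$, plus an error whose time integral tends to zero in $L^1$ by Lemma~\ref{l:macro}. In the same way, the bracket of the martingale part is the one in \eqref{e:sde}, up to such an error, and its rate is bounded. In the discrete models, the third moments of the $O(n^{2/3})$ rescaled increments sum to $O(n^{-1/3})$.

\emph{Passage to the limit.} By the Aldous--Rebolledo criterion \cite[Chapter~VI]{JS}, the stopped processes $Y^n(w)$, $w\in\mathcal I$, are tight with continuous limits. In a locally bounded family of holomorphic functions, smallness at sufficiently many points of $\mathcal I$ implies smallness on a given compact set, by Montel's theorem. So the stopped $Y^n$ is tight as a function-valued process, with continuous limits. Letting $L\to\infty$ removes the stopping. The representing measures converge vaguely, so every limit is particle-generated.

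Pass to a subsequence along which $Y^n$ converges jointly with the times $\varsigma_L\wedge\sfT$, for all integers $L$ and $\sfT$. Use the filtration generated by $Y$ and the limiting times, and define $M$ by the first equation in \eqref{e:sde}. The stopped martingale parts have bounded third moments, by the Burkholder--Rosenthal inequality. Hence, for $w,w'\in\mathcal I$, the stopped processes
\[
M(w)\qquad\text{and}\qquad M(w)M(w')-\theta^{-1}\int\partial_w\partial_{w'}Y_t[w,w']\,\rd t,
\]
started at time $-\sfT$, are martingales. Both are holomorphic and locally bounded in $w,w'\notin(-\infty,L]$. By the identity theorem they are martingales for all such $w,w'$. Thus \eqref{e:sde} holds with local martingales.

For \eqref{e:real}, use the barrier that ends at rescaled time $t$ with $u=\xi^{1/2}R$. At its endpoint, Proposition~\ref{p:barrier} gives $n\xi|\delta_s|\le CR^{-5/4}+o(1)$ and $\partial Y^n_t(R^2)\le C/R$. By \eqref{e:gap}, the particles stay to the left of a fixed neighborhood of $R^2$. By \eqref{e:sqrt}, the deterministic part of $Y^n_t(R^2)$ tends to $R$. These closed conditions pass to the limit. The constants do not depend on $t$, because $T+\zeta t\to T$.
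\end{proof}

\subsection{Identification of the limit}

The particle systems play no role in the next statement.

\begin{proposition}\label{p:airy}
Let $Y$ be a continuous process of particle-generated Nevanlinna functions that solves \eqref{e:sde} with local martingales and satisfies \eqref{e:real}. Then $Y$ satisfies the hypotheses of Theorem~\ref{t:HZ}, with $\mathfrak d=1/4$.
\end{proposition}

\begin{proof}
Write $\sqrt w=u+\ri v$, so that $\Im w=2uv$, and put $\Delta_t(w)=Y_t(w)-\sqrt w$. Let $R$ be large. All estimates are uniform in $t$.

\emph{Step 1. Near the positive axis.} We claim that, with probability at least $1-CR^{-1/4}$,
\begin{equation}\label{e:near}
u|\Delta_t(w)|\le CR^{-1/4}\qquad\text{for }R\le u\le2R,\quad0\le v\le R^{1/2}.
\end{equation}
Use \eqref{e:real} at the point $R^2/4$ and at the nodes $R^2+jR^{7/4}$, $0\le j\le3R^{1/4}+8$. The estimate at $R^2/4$ and positivity show that $\Delta_t$ is holomorphic and $O(R)$ for $\Re w\ge R^2/4$, $|w|\le10R^2$. At the nodes it is $O(R^{-5/4})$. Every $w$ in \eqref{e:near} is within $CR^{7/4}$ of nine consecutive nodes. Interpolating at these nodes, Hermite's formula gives
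\[
|\Delta_t(w)|\le CR^{-5/4}+CR\,(R^{7/4}/R^2)^9\le CR^{-5/4}.
\]

\emph{Step 2. Propagation.} Let
\[
\mathcal W_R=\big\{w:\ R\le|\sqrt w|\le2R,\ v\ge R^{1/2}/2,\ \Im w\ge1\big\}.
\]
We claim that, with probability at least $1-CR^{-4}$,
\begin{equation}\label{e:far}
u|\Delta_t(w)|\le Cv^{-1/2}\qquad\text{for all }w\in\mathcal W_R.
\end{equation}
Fix $w\in\mathcal W_R$ and put $t_0=t-2R^{16}$. For $t_0\le s\le t$, let
\[
u_s=u+(t-s)/2,\qquad w_s=(u_s+\ri v)^2,\qquad Z_s=u_s\Delta_s(w_s).
\]
Apply Step~1 at time $t_0$ and scale $R^{16}$. On an event of probability at least $1-CR^{-4}$, which does not depend on $w$, we have $|Z_{t_0}|\le CR^{-4}$. Since $\dot w_s=-\sqrt{w_s}$, equation \eqref{e:sde} gives
\[
\rd Z_s=\Big(Y_s'-\frac1{2u_s}\Big)Z_s\,\rd s+u_s\Big(\frac{1-\theta}{2\theta}Y_s''\,\rd s+\rd M_s\Big),
\]
with everything evaluated at $w_s$.

Stop when $|Z_s|=v^{-1/2}$. Until then $\Im Y_s\le v+|Z_s|/u_s\le2v$, because $2u_sv\ge1$. A Nevanlinna function satisfies $|Y^{(j)}|\le j!\,\Im Y/(\Im w)^j$ for $j\ge1$, and similarly $|\partial_w\partial_{\bar w}Y[w,\bar w]|\le\Im Y/(\Im w)^3$. Hence
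\[
|Y_s'|\le\frac1{2u_s}+\frac{|Z_s|}{2u_s^2v},\qquad u_s|Y_s''|\le\frac C{u_sv},\qquad u_s^2\,\rd\langle M,\overline M\rangle_s\le\frac{C\,\rd s}{u_sv^2}.
\]
The function $\varrho=(|Z|^2+v^{-2})^{1/2}$ has gradient at most $1$ and Hessian at most $v$. So It\^o's formula gives
\[
\rd\varrho_s\le\Big(\frac1{2u_s^2v^2}+\frac C{u_sv}\Big)\rd s+\rd N_s,\qquad\rd\langle N\rangle_s\le\frac{C\,\rd s}{u_sv^2},
\]
for a real continuous local martingale $N$. As $u\ge1/(2v)$, we have $\int u_s^{-2}\rd s\le4v$ and $\int u_s^{-1}\rd s\le C\log R$. Therefore
\[
|Z_s|\le\frac{C\log R}v+N_s,\qquad\langle N\rangle_s\le\frac{C\log R}{v^2}.
\]
By the exponential martingale inequality, the process is stopped with probability at most $e^{-cv/\log R}\le e^{-R^{1/3}}$.

Take a union bound over an $R^{-3}$-net of $\mathcal W_R$, which has $O(R^{10})$ points. Near each net point, Harnack's inequality gives $\Im Y_t\le Cv$, so $|Y_t'|\le CR$. This extends the bound from the net to all of $\mathcal W_R$, and proves \eqref{e:far}.

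\emph{Step 3. Conclusion.} Apply \eqref{e:near} and \eqref{e:far} for all $R=2^jR_1$, $j\ge0$, and \eqref{e:real} for $R=R_1$. With probability at least $1-CR_1^{-1/4}$, the poles of $Y_t$ are at most $R_1^2$, and
\[
|\Delta_t(w)|\le\frac{Cv^{-1/4}}u=\frac{2Cv^{3/4}}{\Im w}\qquad\text{whenever }|\sqrt w|\ge4R_1\text{ and }\Im w\ge1.
\]
This is hypothesis (i), for any sequence $t_j\to-\infty$.

For (ii), it remains to check that the local martingales are martingales. By \eqref{e:far}, $\Im Y_t(2\ri R^2)\le2R$ with probability at least $1-CR^{-4}$. Harnack's inequality then gives $\bP(\Im Y_t(w)>C_wR^3)\le CR^{-4}$ for each $w\in\bH$, so $\sup_t\E\Im Y_t(w)<\infty$. Since $\rd\langle M(w),M(\bar w)\rangle_t\le C_w\Im Y_t(w)\,\rd t$, the increments of $M(w)$ are square-integrable martingales.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:limit} and Skorokhod's theorem, every subsequence has a further subsequence along which we may assume the following almost surely: $Y^n\to Y$ locally uniformly in time and space, and the top rescaled particle is bounded above on $[-\sfT-1,\sfT+1]$. By Proposition~\ref{p:airy} and Theorem~\ref{t:HZ}, the poles $\mathcal A_i^\beta(t)$ of $Y_t$ have the law of $\ALE$. In particular, they are continuous in $t$, and there are infinitely many at every time.

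Let $t_n\to t\in[-\sfT,\sfT]$, with $t_n$ on the grid in the discrete models. The measures of $Y^n_{t_n}$ converge vaguely to $\sum_i\delta_{\mathcal A^\beta_i(t)}$, and no mass escapes to $+\infty$. Hence $\widetilde x_i^{(n)}(t_n)\to\mathcal A_i^\beta(t)$ for each $i$. As the sequence $t_n$ was arbitrary and the limit is continuous, the convergence is uniform on $[-\sfT,\sfT]$, also after linear interpolation. Every subsequential limit has the same law, which proves the theorem.
\end{proof}

\end{document}
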